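\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\p{\mathfrak p}
\newcommand\C{\mathbb C}
\newcommand\N{\mathcal N}
\newcommand\T{\mathcal T}
\newcommand\J{\mathcal J}
\newcommand\one{\mathbf 1}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ov{\overline}
\newcommand\half{\tfrac12}
\newcommand\re{\operatorname{Re}}

\begin{document}
\title{On the mass operator of an affine Lie algebra:\\ particles in massless two-dimensional QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie algebra and $k$ a positive integer. The light-cone mass operator of two-dimensional Yang--Mills theory with massless quarks is a weighted Sugawara operator on the $\g$-invariants of the integrable $\widehat\g$-modules of level $k$. We prove that, for every $\g$ and every $k$, the bottom of its spectrum is an isolated eigenvalue: the theory has a massive particle. We give two-sided bounds for the mass, show that the spectrum is discrete up to twice our lower bound, and prove that discrete light-cone quantization converges in this range. No small parameter is used. The main tool is a second-order Bochner inequality for integrable modules.

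As an application we treat the Clifford modules of symmetric pairs, on which the affine Dirac operator vanishes. For adjoint quarks and any simple gauge group, the lightest state is a non-degenerate fermion, and at least three quarters of its weight lies on the Kac--Todorov supercurrent.
\end{abstract}

\section{Introduction}
Let $\g$ be a finite-dimensional simple Lie algebra with highest root $\theta$ and dual Coxeter number $h$. Let $L(\lambda)$ be the integrable irreducible $\widehat\g$-module of level $k\ge1$ whose top component has highest weight $\lambda$. Set
$$\kappa=k+h,\qquad \gamma=h/\kappa\in(0,1).$$
On $\g$-invariant vectors Sugawara's formula reads $L_0=\kappa^{-1}\sum_{a}\sum_{n\ge1}a_{-n}a_n$, where $a$ runs over an orthonormal basis of $\g$. This paper concerns two operators obtained by changing the weights of the modes:
\begin{equation}\label{ops}
\N=\frac1\kappa\sum_a\sum_{n\ge1}\frac{a_{-n}a_n}{n},\qquad
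\mathcal M=\frac{L_0}\kappa\sum_a\sum_{n\ge1}\frac{a_{-n}a_n}{n^2}.
\end{equation}
The restriction of $\mathcal M$ to the invariants of depth $N$ is a finite matrix $M^2_{\lambda,N}$. Up to the factor $e^2\kappa/\pi$, where $e$ is the coupling, it is the squared mass $2P^+P^-$ of two-dimensional gauge theory with massless quarks in discrete light-cone quantization \cite[(4.7)]{DKP}. The quarks enter only through the level $k$ and the list of the blocks $L(\lambda)$ in their Fock space \cite{KS}.

As $N\to\infty$, the matrix elements of $M^2_{\lambda,N}$ converge and define a self-adjoint operator $M^2_\lambda$ on the Hilbert space of invariant quasi-primary vectors, the vacuum being removed (Section \ref{limit}). The Poincar\'e group acts on square integrable functions of $p>0$ with values in this space, with $P^+=p$ and $P^-=M_\lambda^2/2p$. An isolated eigenvalue of $M^2_\lambda$ is thus an isolated mass hyperbola, that is, a particle. Our main result is the following.

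\begin{theorem}\label{main}
For every $\g$ and every $k\ge1$, the bottom of the spectrum of $\bigoplus_\lambda M^2_\lambda$ is an isolated positive eigenvalue of finite multiplicity. More precisely:
\begin{enumerate}
\item $M^2_\lambda\ge(1+\gamma)^2$ for all $\lambda$, and $M^2_\lambda\ge4$ if $\lambda\ne\theta$.
\item The spectrum of $M^2_\lambda$ below $4(1+\gamma)^2$ is discrete. For $0<\nu<2+2\gamma$, the number of eigenvalues not exceeding $\nu^2$ is at most the number of independent invariant quasi-primary vectors whose weight $\Delta$ satisfies
$$\Delta(\Delta-1)\le\frac{\gamma\nu^2}{2+2\gamma-\nu}.$$
\item If $k\ge2$, then $M^2_\theta$ has exactly one eigenvalue in $[(1+\gamma)^2,(1+\gamma)(1+2\gamma)]$, and it is simple.
\item If $k\le3h$, then $M^2_0$ has an isolated eigenvalue in $[4,6]$. If $k\le h$, there is exactly one, and it is simple.
\item $M^2_{\lambda,N}\to M^2_\lambda$ in the strong resolvent sense, and the eigenvalues below $4(1+\gamma)^2$ converge, with their multiplicities.
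\end{enumerate}
\end{theorem}

Let us explain how this problem arises from the affine Dirac operator $D$ of Kac and Todorov \cite{KT}. Kac, M\"oseneder Frajria and Papi \cite{KMP}, extending work of Parthasarathy \cite{P} and Kostant \cite{Ko}, decomposed the kernel of $D$ into multiplets. They also showed that $D$ vanishes identically exactly on the Clifford modules of symmetric pairs \cite[Proposition 8.3]{KMP}, a form of the symmetric space theorem \cite{GNO}. These Clifford modules are the quark Fock spaces for which the gauge theory has a mass gap, according to Delmastro, Gomis and Yu \cite{DGY}. So the kernel of $D$ gives the list of the blocks of a gapped theory. It gives no information about the spectrum inside a block.

The gap itself is elementary: only modes with $n\le N$ act at depth $N$, so Sugawara's formula gives $M^2_{\lambda,N}\ge1$ (cf.\ \cite{DGY}). This does not show that there is a particle, since the spectrum could begin with a continuum. In constructive field theory, isolated mass hyperbolas are classically obtained at weak coupling \cite{GJS}. Here the coupling only fixes the unit of mass, the number of quarks is not conserved, and there is no quark mass to control it. Apart from 't~Hooft's limit of infinitely many colours \cite{H}, the particle spectrum has been studied by truncation: in discrete light-cone quantization \cite{PB,DK,BDK,DKP,DKLP}, in a basis of quasi-primary vectors \cite{KMX}, or with few currents \cite{AFS}. We know of no earlier proof, for massless quarks and a fixed non-abelian gauge group, that a particle exists or that discrete light-cone quantization converges.

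The best studied case is that of adjoint quarks, where $k=h$. In the customary unit $e^2h/\pi$ for squared masses, our results (Corollary \ref{adjoint}) compare as follows with the numerical values for $sl_n$ with $n\to\infty$ \cite{KMX,DKP}.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
 & proved, for every $\g$ & numerical\\\hline
lightest fermion & in $[4.5,\,6]$ & $5.7$\\\hline
lightest boson & in $[8,\,12]$ & $10.7$\\\hline
bottom of the essential spectrum & $\ge18$ & $22.9$\\\hline
\end{tabular}
\end{center}

The proof rests on $\N$. This operator commutes with $L_0,L_{\pm1}$ on invariant vectors, so it can be diagonalized on quasi-primary vectors of a given weight. A Cauchy--Schwarz argument gives $M^2_\lambda\ge\N^2$. The heart of the paper is the following algebraic statement.

\begin{theorem}\label{ineq}
Let $\psi\in L(\lambda)$ be a non-zero $\g$-invariant quasi-primary vector of weight $\Delta>0$, with $\N\psi=\nu\psi$. Then
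\begin{equation}\label{key}
\nu\ge1+\gamma,\qquad \Delta(\Delta-1)\,(2+2\gamma-\nu)\le\gamma\nu^2 .
\end{equation}
\end{theorem}

The second inequality is an equality for the conformal vector, and both are equalities for the invariant vector of depth one in $L(\theta)$. The operator $\kappa\N$ is the Laplacian on $0$-cochains of $t\g[t]$ for the K\"ahler metric of the loop group. The first inequality is Lichnerowicz's argument for this metric, whose curvature was computed by Freed \cite{F}; it can also be extracted from Teleman's Nakano identity \cite{T,FGT}. The second inequality appears to be new. It says that, up to an error $O(\Delta^{-2})$, a vector of large weight costs \emph{twice} the minimum, as two distant particles would. It replaces the cluster decomposition of the usual $n$-body theory.

We take the light-cone Hamiltonian as the definition of the model, and we do not construct local fields. We also do not locate the bottom of the essential spectrum exactly. The block $L(\theta)$ need not occur in a given Fock space, in which case its states are expected to be kinks between degenerate vacua (cf.\ \cite{CGH}). The block $L(0)$ always occurs.

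The paper is organized as follows. Section \ref{setup} fixes notation. Section \ref{prep} develops a covariant calculus on tensors with values in $L(\lambda)$, and Section \ref{bochner} uses it to prove Theorem \ref{ineq}. Section \ref{limit} constructs $M^2_\lambda$. Theorem \ref{main} is proved in Section \ref{proof} and applied to symmetric pairs in Section \ref{pairs}.

\section{Setup}\label{setup}
Normalize the invariant form of $\g$ by $(\theta,\theta)=2$. The letters $a,b,c$ run over an orthonormal basis of $\sqrt{-1}$ times a compact form of $\g$. For $y\in\g$ we have
\begin{equation}\label{cas}
\sum_a[a,[a,y]]=2h\,y,\qquad \sum_aa\otimes[a,y]=-\sum_a[a,y]\otimes a.
\end{equation}
We recall some standard facts \cite[Ch.~11, 12]{K}. On $L=L(\lambda)$ one has $[x_m,y_n]=[x,y]_{m+n}+km\,\delta_{m,-n}(x,y)$. There is a positive definite Hermitian form on $L$ with $a_n^*=a_{-n}$. The Sugawara operators
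\begin{equation}\label{sug}
\kappa L_0=\half\sum_aa_0^2+\sum_{a,\,n\ge1}a_{-n}a_n,\qquad \kappa L_{-1}=\sum_{a,\,n\ge0}a_{-n-1}a_n,\qquad L_1=L_{-1}^*
\end{equation}
span $sl_2$ and satisfy $[L_i,x_n]=-nx_{n+i}$. A vector has \emph{depth} $n$ if its $L_0$-weight exceeds that of the top component by $n$. The top component has positive weight unless $\lambda=0$, in which case it is spanned by the vacuum $\one$. The module $L(\theta)$ is integrable for $k\ge2$, and its top component has weight $\gamma$.

A vector killed by $L_1$ is \emph{quasi-primary}. For $\eta>0$, let $V_\eta$ be the irreducible unitary $sl_2$-module of lowest weight $\eta$. Its lowest vector $v$ satisfies $\|L_{-1}^iv\|^2=i!\,(2\eta)_i\|v\|^2$, where $(z)_i=z(z+1)\cdots(z+i-1)$. The Casimir operator $C=L_0^2-L_0-L_{-1}L_1$ acts on $V_\eta$ by $\eta(\eta-1)$.

Let $W$ be the space of $\g$-invariant vectors of $L$, taken orthogonal to $\one$ if $\lambda=0$. Let $W_N$ be its part of depth $N$, and $Q_n\subset W_n$ the subspace of quasi-primary vectors. Put $Q=\bigoplus_nQ_n$. Then $W_N=\bigoplus_{n\le N}L_{-1}^{N-n}Q_n$.

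\begin{lemma}\label{low}
We have $Q_0=0$, and $Q_1=0$ unless $\lambda=\theta$.
\begin{enumerate}
\item If $\lambda=\theta$, let $v$ be a $\g$-isomorphism of $\g$ onto the top component. Then $Q_1$ is spanned by $o=\sum_aa_{-1}v(a)$, and $\N o=(1+\gamma)o$.
\item If $\lambda=0$, then $Q_2$ is spanned by $\omega=L_{-2}\one$, and $\N\omega=2\omega$.
\end{enumerate}
Moreover $b_1o=(k+2h)v(b)$, $b_1\omega=b_{-1}\one$, and $b_no=b_n\omega=0$ for $n\ge2$.
\end{lemma}
\begin{proof}
The part of depth one is a quotient of the tensor product of $\g$ with the top component. This product has an invariant only if $\lambda=\theta$, and then the invariant is unique up to a scalar. The part of depth two of $L(0)$ is a quotient of $\g\oplus S^2\g$, which has one invariant. The formulas follow from the commutation relations and \eqref{cas}. They show that $o,\omega\neq0$. Both vectors are quasi-primary, because $L_1$ maps them to invariants of a depth at which there are none.
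\end{proof}

\section{Preparation on covariant derivatives}\label{prep}
Let $\T_r$ be the space of $L$-valued functions $\Phi(y_1,n_1;\dots;y_r,n_r)$ which are linear in each $y_i\in\g$ and finitely supported in the integers $n_i\ge1$. We set $\Phi=0$ if some $n_i\le0$. Thus $\T_0=L$. Give $\T_r$ the norm
$$\|\Phi\|^2=\sum\frac{\|\Phi(a_1,n_1;\dots;a_r,n_r)\|^2}{n_1\cdots n_r},$$
the sum being over all basis elements and all $n_i\ge1$. On each slot define, for $i=0,\pm1$, $x\in\g$ and $m\ge0$,
\begin{gather*}
(\ell_i\Phi)(y,n)=n\,\Phi(y,n+i),\\
(\Gamma^x_m\Phi)(y,n)=-\frac n{n+m}\Phi([x,y],n+m),\qquad(\Gamma^x_{-m}\Phi)(y,n)=-\Phi([x,y],n-m).
\end{gather*}
Direct substitution shows that $\ell_i^*=\ell_{-i}$ and $(\Gamma^a_m)^*=\Gamma^a_{-m}$, that the $\ell_i$ act on the variable $n$ as $sl_2$ acts on $V_1$, and that
\begin{equation}\label{gam}
[\Gamma^x_m,\Gamma^y_n]=\Gamma^{[x,y]}_{m+n},\qquad[\ell_i,\Gamma^x_m]=-m\,\Gamma^x_{m+i}\qquad(m,n\ge0).
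\end{equation}
Let $\nabla^x_m$ be the sum of $x_m$, acting on the values, and of the operators $\Gamma^x_m$ on all slots. Let $\mathbf L_i$ be the sum of $L_i$ and of the operators $\ell_i$ on all slots. Then \eqref{gam} holds with $\nabla,\mathbf L$ in place of $\Gamma,\ell$. We call $\Phi$ \emph{invariant} if $\nabla^x_0\Phi=0$ for all $x$. Define $d:\T_r\to\T_{r+1}$ and $\square=d^*d$ by
$$(d\Phi)(x,m;\,\cdot\,)=\nabla^x_m\Phi,\qquad\square=\sum_{a,\,m\ge1}\frac1m\nabla^a_{-m}\nabla^a_m.$$
On $\T_0$ we have $\square=\kappa\N$.

\begin{lemma}\label{equiv}
The map $d$ preserves invariance, and it commutes with the $\mathbf L_i$ on invariant tensors. The tensors $d^r\psi$, $\psi\in L$, are symmetric in all their slots. The operator $\N$ commutes with $L_0,L_{\pm1}$ on $W$.
\end{lemma}
\begin{proof}
The first claim follows from $[\nabla^y_0,\nabla^x_m]=\nabla^{[y,x]}_m$. Next,
$$(d\,\mathbf L_i\Phi)(x,m)=\mathbf L_i\nabla^x_m\Phi+m\nabla^x_{m+i}\Phi.$$
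This equals $(\mathbf L_i\,d\Phi)(x,m)$ for invariant $\Phi$; invariance is needed when $m+i=0$. For any $\Phi$,
\begin{equation}\label{dd}
(d^2\Phi)(x,m;y,n)=\nabla^x_m\nabla^y_n\Phi-\frac n{m+n}\nabla^{[x,y]}_{m+n}\Phi=\frac{m\nabla^x_m\nabla^y_n+n\nabla^y_n\nabla^x_m}{m+n}\,\Phi
\end{equation}
is symmetric in the first two slots. The symmetry of $d^r\psi$ follows by induction. Finally, $d^*$ also commutes with the $\mathbf L_i$ on invariant tensors, by unitarity.
\end{proof}

For $n,m\ge1$ define the curvature $F^{y,a}_{n,m}=[\nabla^y_n,\nabla^a_{-m}]-\nabla^{[y,a]}_{n-m}$.

\begin{prop}\label{weitz}
If $\Phi\in\T_r$ is invariant, then
$$(\square\,d\Phi)(y,n)=\nabla^y_n(\square-2h)\Phi-\sum_{a,\,m\ge1}\frac1mF^{y,a}_{n,m}\nabla^a_m\Phi.$$
\end{prop}
\begin{proof}
Put $Y^a_m=\nabla^a_m\,d\Phi$. By \eqref{dd},
$$Y^a_m(y,n)=\nabla^y_n\nabla^a_m\Phi+\frac m{m+n}\nabla^{[a,y]}_{m+n}\Phi.$$
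Separating the action of $\nabla^a_{-m}$ on the first slot, we get
\begin{equation}\label{two}
(\square\,d\Phi)(y,n)=\sum_{a,m}\frac1m\nabla^a_{-m}\big(Y^a_m(y,n)\big)-\sum_{a,\,m<n}\frac1mY^a_m([a,y],n-m).
\end{equation}
Write $Z_m=\frac1m\sum_a\nabla^{[a,y]}_{n-m}\nabla^a_m\Phi$. By \eqref{cas}, the second sum in \eqref{two} is
$$\sum_{m<n}Z_m+2h\Big(1-\frac1n\Big)\nabla^y_n\Phi.$$
The first sum has two parts. By the definition of $F$ and by \eqref{cas}, respectively, they are
\begin{align*}
\sum_{a,m}\frac1m\nabla^a_{-m}\nabla^y_n\nabla^a_m\Phi&=\nabla^y_n\square\Phi+\sum_{m\ge1}Z_m-\sum_{a,m}\frac1mF^{y,a}_{n,m}\nabla^a_m\Phi,\\
\sum_{a,m}\frac1{m+n}\nabla^a_{-m}\nabla^{[a,y]}_{m+n}\Phi&=-\sum_{m>n}Z_m.
\end{align*}
All the $Z_m$ cancel except $Z_n$. As $\Phi$ is invariant, $Z_n=\frac1n\sum_a\nabla^{[[a,y],a]}_n\Phi=-\frac{2h}n\nabla^y_n\Phi$.
\end{proof}

We need two self-adjoint operators acting on a pair of slots:
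$$B=\ell_0\otimes\ell_0-\half(\ell_1\otimes\ell_{-1}+\ell_{-1}\otimes\ell_1),\qquad\Omega=\sum_a\Gamma^a_0\otimes\Gamma^a_0.$$
Since $\sum_a(\Gamma^a_0\otimes1+1\otimes\Gamma_0^a)^2=4h+2\Omega$, we have
\begin{equation}\label{om}\Omega\ge-2h.\end{equation}
Omitting the arguments in $\g$,
$$(B\Psi)(n,l)=\frac{nl}2\big(2\Psi(n,l)-\Psi(n+1,l-1)-\Psi(n-1,l+1)\big).$$
So $B$ is a discrete Dirichlet Laplacian on each segment $n+l=s$. In particular it is positive definite, and for $\Psi\in\T_2$
\begin{equation}\label{dir}
\la\Psi,B\Psi\ra=\half\sum_{a,b}\sum_{m\ge0,\,n\ge1}\|\Psi(a,m+1;b,n-1)-\Psi(a,m;b,n)\|^2 .
\end{equation}
Its inverse is given by the Green function $G(n,m)=\min(n,m)\min(s-n,s-m)/s$:
\begin{equation}\label{green}
(B^{-1}\Psi)(n,s-n)=2\sum_{m=1}^{s-1}\frac{G(n,m)}{m(s-m)}\Psi(m,s-m).
\end{equation}
The next result says that the non-scalar part of the curvature is $B^{-1}\Omega$.

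\begin{prop}\label{curv}
For $\psi\in W$,
$$\square\,d\psi=d(\square-k-2h)\psi,\qquad\square\,d^2\psi=d^2(\square-2k-4h)\psi-B^{-1}\Omega\,d^2\psi.$$
\end{prop}
\begin{proof}
On $\T_0$ we have $F^{y,a}_{n,m}=kn\,\delta_{n,m}(y,a)$, and Proposition \ref{weitz} gives the first formula. On $\T_1$ we must add to this scalar the operator $F'=[\Gamma^y_n,\Gamma^a_{-m}]-\Gamma^{[y,a]}_{n-m}$. Let $u\in\T_1$, $z\in\g$ and $l\ge1$. Put $s=n+l$, $j=s-m$, and
$$u'=u([a,[y,z]],j),\qquad u''=u([y,[a,z]],j).$$
Then $(F'u)(z,l)=0$ if $j\le0$. Otherwise the definitions and the Jacobi identity give
\begin{align*}
(F'u)(z,l)&=\frac ls\,u'-\frac{\max(l-m,0)}j\,u''+\frac{\min(l,j)}j\,(u''-u')\\
&=\frac1j\Big(\big(G(n,m)+G(n,j)\big)u''-G(n,m)u'\Big).
\end{align*}
For the second line, use $s\min(l,j)-lj=sG(n,m)$ and
$$\min(l,j)-\max(l-m,0)=\min(n,l,m,j)=G(n,m)+G(n,j).$$

Take $u=\nabla^a_m\,d\psi=\Psi(a,m;\,\cdot\,)$, where $\Psi=d^2\psi$, divide by $m$, and sum over $a$ and $m$. In the term containing $G(n,j)$, exchange $m$ with $j$ and use the symmetry of $\Psi$. The result is
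$$\sum_{m+j=s}\frac{G(n,m)}{mj}\sum_a\Big(\Psi(a,m;[[y,a],z],j)+\Psi([y,[a,z]],m;a,j)\Big).$$
By \eqref{cas},
$$\sum_aa\otimes[[y,a],z]=\sum_a[a,y]\otimes[a,z]=\sum_a[y,[a,z]]\otimes a.$$
So the inner sum is $2(\Omega\Psi)(y,m;z,j)$, and by \eqref{green} the whole expression is $(B^{-1}\Omega\Psi)(y,n;z,l)$. Proposition \ref{weitz} with $\Phi=d\psi$ now gives
$$\square\,d^2\psi=d(\square-k-2h)d\psi-B^{-1}\Omega\,d^2\psi,$$
and we conclude by the first formula.
\end{proof}

\section{The Bochner inequalities}\label{bochner}
The first inequality in \eqref{key} will come from $\|d^2\psi\|^2\ge0$. The second will come from the positivity of $B$ on $d^3\psi$. The weight $B$ is what brings in the factor $\Delta(\Delta-1)$. Although $B$ does not commute with $\nabla$, the commutator does not contribute.

\begin{lemma}\label{comm}
Let $\psi\in W$, and let $B$ act on the last two slots of $d^3\psi$. Then $\la d^3\psi,Bd^3\psi\ra=\la\square\,d^2\psi,Bd^2\psi\ra$.
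\end{lemma}
\begin{proof}
Put $\Psi=d^2\psi$. The difference of the two sides is $\sum_{a,m}\frac1m\la\nabla^a_m\Psi,[B,\nabla^a_m]\Psi\ra$. By \eqref{gam} it is a linear combination of sums
$$\sum_{a,\,m\ge1}\la\nabla^a_m\Psi,\Gamma^a_{m+i}\Theta\ra,\qquad i=0,\pm1,$$
where $\Gamma$ acts on one slot and $\Theta$, obtained by applying $\ell_{-i}$ to the other slot of $\Psi$, does not depend on $a,m$. If $\Gamma$ acts on the first slot, this sum equals
$$-\sum_{a,b,c}\ \sum_{m,n,l\ge1}\frac{\la (d^3\psi)(a,m;b,n;c,l),\,\Theta([a,b],m+n+i;c,l)\ra}{(m+n+i)\,l}.$$
The summand changes sign when $(a,m)$ and $(b,n)$ are exchanged, because $d^3\psi$ is symmetric. So the sum vanishes. The second slot is treated in the same way.
\end{proof}

\begin{lemma}\label{energy}
If $\psi\in Q$ is a unit vector of weight $\Delta$ and $\N\psi=\nu\psi$, then
$$\la d^2\psi,Bd^2\psi\ra=\kappa^2\big(\Delta(\Delta-1)-\gamma\nu\big).$$
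\end{lemma}
\begin{proof}
Fix $a,b$ and $s\ge1$, and let $\xi_m=a_mb_{s-m}\psi$ for $0\le m\le s$. Since $\psi$ is invariant, $\xi_0=[a,b]_s\psi$ and $\xi_s=0$. By \eqref{dd}, $(d^2\psi)(a,m;b,s-m)$ is $\xi_m$ minus the affine function of $m$ with the same end values. Its increments are therefore those of $\xi_m$ minus their mean $-[a,b]_s\psi/s$. Now \eqref{dir} gives
$$\la d^2\psi,Bd^2\psi\ra=\half\sum_{a,b}\sum_{m\ge0,\,n\ge1}\|a_{m+1}b_{n-1}\psi-a_mb_n\psi\|^2-\half\sum_{a,b}\sum_{s\ge1}\frac{\|[a,b]_s\psi\|^2}s.$$
By \eqref{cas}, the subtracted term is $h\sum_{c,s}\|c_s\psi\|^2/s=\kappa^2\gamma\nu$. Expand the first term and sum over $a$ and $m$ by \eqref{sug}. Using $b_0\psi=0$, we obtain
$$\kappa\sum_{b,\,n\ge1}\Big(\la b_n\psi,L_0b_n\psi\ra-\re\la L_1b_{n-1}\psi,b_n\psi\ra\Big).$$
Here $L_0b_n\psi=(\Delta-n)b_n\psi$ and $L_1b_{n-1}\psi=-(n-1)b_n\psi$. So this term is $\kappa(\Delta-1)\sum_{b,n}\|b_n\psi\|^2=\kappa^2\Delta(\Delta-1)$.
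\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $\|\psi\|=1$. Since $\sum\|a_n\psi\|^2=\kappa\Delta>0$, we have $\nu>0$. Note that $k+2h=\kappa(1+\gamma)$. By Proposition \ref{curv},
$$0\le\|d^2\psi\|^2=\la\square\,d\psi,d\psi\ra=\kappa^2\nu(\nu-1-\gamma),$$
which is the first inequality. By Lemma \ref{comm}, Proposition \ref{curv}, Lemma \ref{energy} and \eqref{om},
\begin{align*}
0\le\la d^3\psi,Bd^3\psi\ra&=\kappa(\nu-2-2\gamma)\la d^2\psi,Bd^2\psi\ra-\la d^2\psi,\Omega\,d^2\psi\ra\\
&\le\kappa^3\Big((\nu-2-2\gamma)\big(\Delta(\Delta-1)-\gamma\nu\big)+2\gamma\nu(\nu-1-\gamma)\Big)\\
&=\kappa^3\Big(\gamma\nu^2-\Delta(\Delta-1)(2+2\gamma-\nu)\Big).\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{spec}
The spectrum of $\N$ on the completion $\ov Q$ is discrete below $2+2\gamma$. Let $\nu$ be an eigenvalue of $\N$ on $Q_n$.
\begin{enumerate}
\item If $n\ge2$, then $\nu\ge2$.
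\item If $\lambda=\theta$ and $n\ge2$, then $\nu^2>(1+\gamma)(1+2\gamma)$.
\item If $\lambda=0$, $k\le h$ and $n\ge3$, then $\nu^2>6$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{key}, an eigenvalue below $2+2\gamma-\epsilon$ can occur only for boundedly many $n$, and each $Q_n$ is finite-dimensional. For the three claims we show that the contrary contradicts \eqref{key}.

1. If $\Delta\ge2$ and $\nu<2$, the left side of the second inequality in \eqref{key} exceeds $4\gamma$, and the right side is less than $4\gamma$.

2. Here $\Delta\ge2+\gamma$. If $\nu^2\le(1+\gamma)(1+2\gamma)$, then $\nu\le1+\frac32\gamma$, and \eqref{key} gives $(2+\gamma)(1+\frac\gamma2)\le\gamma(1+2\gamma)$. This says $2+\gamma\le\frac32\gamma^2$, which is false for $\gamma<1$.

3. Here $\Delta\ge3$ and $\gamma\ge\half$. If $\nu^2\le6$, then \eqref{key} gives $2+2\gamma-\nu\le\gamma$. Hence $\nu\ge\frac52>\sqrt6$.
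\end{proof}

\section{The continuum limit}\label{limit}
The space of invariant tensors in $\T_1$ is $V_1\otimes U$, where $U=\operatorname{Hom}_\g(\g,L)$ and $\ell_i$ acts on $V_1$. The $sl_2$-module $U$ is an orthogonal sum of modules $V_\eta$ with $\eta>0$. We first study one summand.

The quasi-primary vectors of $V_1\otimes V_\eta$ form a space $S^\eta=\bigoplus_{j\ge0}S^\eta_j$, where $S^\eta_j$ is a line of weight $1+\eta+j$. For $R\ge j$, let $\iota_R$ act on $S^\eta_j$ as the positive multiple of $\mathbf L_{-1}^{R-j}$ which is isometric. Then $\iota_R$ is a unitary map from $\bigoplus_{j\le R}S_j^\eta$ onto the space of weight $1+\eta+R$. Put
$$X_R=\iota_R^{-1}\frac{\ell_0}{1+\eta+R}\,\iota_R,\qquad d\beta_\eta=2\eta(2\eta+1)\,x(1-x)^{2\eta-1}dx\quad(0<x<1).$$
The next lemma is a form of the classical passage from Hahn to Jacobi polynomials (cf.\ \cite{KV}).

\begin{lemma}\label{poly}
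There is an isometry of $S^\eta$ onto the space of polynomials in $L^2(\beta_\eta)$, taking $S^\eta_j$ to the line of the $j$-th orthogonal polynomial, such that
$$\lim_{R\to\infty}\la u,X_R^{\pm1}u'\ra=\int\bar uu'\,x^{\pm1}d\beta_\eta\qquad(u,u'\in S^\eta).$$
Under this isometry $C$ becomes $\eta(\eta+1)+\J$, where
$$\J f=-\frac{(x^2(1-x)^{2\eta}f')'}{x(1-x)^{2\eta-1}}.$$
\end{lemma}
\begin{proof}
Realize $V_1\otimes V_\eta$ as $\C[s,t]$, with orthogonal monomials, $\|s^it^l\|^2=i!\,(2)_i\,l!\,(2\eta)_l$, $\mathbf L_{-1}=s+t$ and $\ell_0=1+s\partial_s$. The squared norm of $\sum_i\binom Rif(i)s^it^{R-i}$ is $R!\,(2+2\eta)_R\sum_i\pi_R(i)|f(i)|^2$, where
$$\pi_R(i)=\binom Ri\frac{(2)_i(2\eta)_{R-i}}{(2+2\eta)_R}$$
is the beta-binomial law with parameters $(2,2\eta)$. The law of $i/R$ under $\pi_R$ tends weakly to $\beta_\eta$. Since $(2)_i/(i+1)=(1)_i$, the measure $\pi_R(i)(1+\eta+R)/(i+1)$ is the beta-binomial law with parameters $(1,2\eta)$, multiplied by $(1+2\eta)(1+\eta+R)/(1+2\eta+R)$. So it tends weakly to $x^{-1}\beta_\eta$.

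Let $u(s,t)$ be homogeneous of degree $j$. The function $f$ attached to $(s+t)^{R-j}u$ is $u(i/R,1-i/R)+O(1/R)$, uniformly in $i$. Send $u\in S^\eta_j$ to the positive multiple of $u(x,1-x)$ which has the same norm. The limit formulas follow from the weak convergence above, and so does the orthogonality of the images of different $S_j^\eta$. These images are non-zero polynomials of degree at most $j$, so they are the orthogonal polynomials.

The operator $\J$ is symmetric in $L^2(\beta_\eta)$ and triangular on monomials, with eigenvalues $j(j+2\eta+1)$. Finally, $(1+\eta+j)(\eta+j)=\eta(\eta+1)+j(j+2\eta+1)$.
\end{proof}

Let $S=\bigoplus S^\eta$, the sum being over the summands of $U$. Its completion is $\ov S=\bigoplus L^2(\beta_\eta)$. Write $\|u\|_-^2=\sum\int|u|^2x^{-1}d\beta_\eta$, so that $\|u\|\le\|u\|_-$. By Lemma \ref{equiv},
$$A=\kappa^{-1/2}d:Q\to S$$
preserves weights, and $A^*A=\N$. It is an orthogonal sum of maps between finite-dimensional spaces; let $\ov A$ be its closure.

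Identify $W_N$ with $Q_{\le N}=\bigoplus_{n\le N}Q_n$ by the normalized powers of $L_{-1}$. Then $M^2_{\lambda,N}$ becomes an operator on $Q_{\le N}$. Let $q_N$ be its quadratic form. From now on $X_N$ denotes the sum of the operators $X_R$ corresponding to total depth $N$; in each summand, $N-R$ is a constant. By \eqref{ops}, \eqref{sug} and Lemma \ref{equiv}, for $\phi\in Q_{\le N}$,
\begin{equation}\label{forms}
q_N(\phi)=\la A\phi,X_N^{-1}A\phi\ra,\qquad\|\phi\|^2=\la A\phi,X_NA\phi\ra.
\end{equation}
By Lemma \ref{poly}, $q_N(\phi)\to\|A\phi\|_-^2$ for every $\phi\in Q$. We therefore define
$$q(\phi)=\|\ov A\phi\|_-^2$$
on the space of all $\phi$ in the domain of $\ov A$ for which this is finite. This form is densely defined and closed. We let $M^2_\lambda$ be the associated self-adjoint operator on $\ov Q$.

The next proposition shows that $M^2_\lambda$ is determined by the limits of the matrix elements. In other words, no boundary condition has to be chosen at $x=0$.

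\begin{prop}\label{core}
$Q$ is a core for $q$.
\end{prop}
\begin{proof}
We first prove that, for $f\in S$,
\begin{equation}\label{hardy}
\re\la f,Cf\ra_-\ge0,\qquad\|f\|_-^2\le\la f,(4C+2)f\ra.
\end{equation}
We may assume that $f\in S^\eta$. Drop the normalizing constant of $\beta_\eta$ and put $w=(1-x)^{2\eta-1}$, so that $\|f\|^2_-=\int|f|^2w\,dx$. Integrating by parts twice,
$$\re\int\bar f\,(\J f)\,w\,dx=\int x(1-x)|f'|^2w\,dx+\half|f(0)|^2-\eta\|f\|_-^2.$$
Hence $\re\la f,Cf\ra_-\ge\eta^2\|f\|_-^2$. Next, $(x(1-x)w)'=w-(2\eta+1)xw$, so
\begin{align*}
\|f\|_-^2-(2\eta+1)\|f\|^2&=-2\re\int x(1-x)\bar ff'w\,dx\\
&\le2\|f\|_-\la f,\J f\ra^{1/2}\le\half\|f\|_-^2+2\la f,\J f\ra.
\end{align*}
This gives the second inequality in \eqref{hardy}.

By the first inequality, the operators $e^{-tC}$, $t\ge0$, are contractions of $S$ for $\|\cdot\|_-$. Now $S$ is dense in the Hilbert space $\{u\in\ov S:\|u\|_-<\infty\}$, which embeds continuously in $\ov S$. So $e^{-tC}$ restricts to a strongly continuous semigroup on this space. Let $\phi$ be in the domain of $q$. Since $\ov Ae^{-tC}\phi=e^{-tC}\ov A\phi$, we get $e^{-tC}\phi\to\phi$ in the form norm as $t\to0$. For $t>0$, the function $(4C+2)e^{-2tC}$ of $C$ is bounded. By the second inequality in \eqref{hardy}, the projections of $e^{-tC}\phi$ to $Q_{\le N}$ converge to $e^{-tC}\phi$ in the form norm.
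\end{proof}

\begin{prop}\label{square}
$q_N(\phi)\ge\|\N\phi\|^2$ on $Q_{\le N}$, and $q(\phi)\ge\|\N\phi\|^2$ on the domain of $q$.
\end{prop}
\begin{proof}
Let $\phi\in Q_{\le N}$. Then $\N\phi\in Q_{\le N}$. By the Cauchy--Schwarz inequality and \eqref{forms},
$$\|\N\phi\|^2=\la A\phi,A\N\phi\ra\le q_N(\phi)^{1/2}\la A\N\phi,X_NA\N\phi\ra^{1/2}=q_N(\phi)^{1/2}\|\N\phi\|.$$
Let $N\to\infty$ and use Proposition \ref{core}.
\end{proof}

\section{Main result}\label{proof}
We need a lower semicontinuity property. Together with Proposition \ref{core}, it says that $q_N\to q$ in the sense of Mosco \cite{M}.

\begin{lemma}\label{lsc}
If $\phi_N\in Q_{\le N}$ and $\phi_N\to\phi$ weakly, then $q(\phi)\le\liminf q_N(\phi_N)$. The same holds along subsequences.
\end{lemma}
\begin{proof}
Let the lower limit $E$ be finite. For $z\in S$ we have $A^*z\in Q$, and for large $N$
$$|\la\phi_N,A^*z\ra|^2\le q_N(\phi_N)\la z,X_Nz\ra.$$
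By Lemma \ref{poly}, $|\la\phi,A^*z\ra|^2\le E\la z,xz\ra\le E\|z\|^2$. Hence $\phi$ lies in the domain of $\ov A$, and $|\la\ov A\phi,z\ra|^2\le E\la z,xz\ra$ for all $z\in\ov S$. Take $z=x^{-1}\ov A\phi$ on $x>\epsilon$ and $z=0$ elsewhere, and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{square}, each min-max value of $M^2_\lambda$ is at least the corresponding min-max value of $\N^2$. Statement 1 follows from Theorem \ref{ineq}, Lemma \ref{low} and part 1 of Corollary \ref{spec}. Statement 2 follows from \eqref{key}, since $\gamma\nu^2/(2+2\gamma-\nu)$ increases with $\nu$.

For statements 3 and 4 we use $o$ and $\omega$ as trial vectors. (For adjoint quarks and $sl_n$ with $n\to\infty$, their energies are computed in \cite[(4.1), (4.2)]{KMX}.) By Lemma \ref{low}, $Ao$ and $A\omega$ are lowest vectors of modules $V_1\otimes V_\eta$, with $\eta=\gamma$ and $\eta=1$ respectively. So they are constant polynomials. Since $\int x^{-1}d\beta_\eta=1+2\eta$ and $A^*A=\N$, we get
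$$q(o)=(1+\gamma)(1+2\gamma)\|o\|^2,\qquad q(\omega)=6\|\omega\|^2.$$
We always have $(1+\gamma)(1+2\gamma)<4(1+\gamma)^2$. If $k\le3h$, then $\gamma\ge\frac14$, and $6<4(1+\gamma)^2$. By statement 2, in both cases the bottom of the spectrum is an isolated eigenvalue in the stated interval. By Corollary \ref{spec}, the second min-max value of $\N^2$ exceeds $(1+\gamma)(1+2\gamma)$ if $\lambda=\theta$, and exceeds $6$ if $\lambda=0$ and $k\le h$. This gives uniqueness and simplicity.

There are finitely many $\lambda$ at level $k$. Statement 3 applies if $k\ge2$, and statement 4 applies if $k=1$. Together with statements 1 and 2, this proves the first assertion of the theorem.

It remains to prove statement 5. Let $\mathcal R=(M^2_\lambda+1)^{-1}$, and let $\mathcal R_N=(M^2_{\lambda,N}+1)^{-1}$, extended by zero on $Q_{\le N}^\perp$. For $\xi\in\ov Q$, the vector $\phi_N=\mathcal R_N\xi$ minimizes
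$$q_N(\phi)+\|\phi\|^2-2\re\la\xi,\phi\ra$$
on $Q_{\le N}$, and $\mathcal R\xi$ is the unique minimizer of the same expression with $q$. By Proposition \ref{core}, the upper limit of the minima for $q_N$ is at most the minimum for $q$. By Lemma \ref{lsc}, every weak limit point of $\phi_N$ is then a minimizer. So $\phi_N\to\mathcal R\xi$ weakly, and the minima converge. The terms $q_N(\phi_N)$ and $\|\phi_N\|^2$ are both lower semicontinuous and their sum converges, so $\|\phi_N\|\to\|\mathcal R\xi\|$. Thus $\mathcal R_N\to\mathcal R$ strongly.

Put $\tau=4(1+\gamma)^2$. Let $\phi_N$ now be unit eigenvectors of $M^2_{\lambda,N}$, along a subsequence, whose eigenvalues tend to some $E<\tau$. We may assume that $\phi_N\to\phi$ weakly. Put $r=(E+1)^{-1}$ and $\xi_N=\phi_N-\phi$. The strong convergence of $\mathcal R_N$ gives $\mathcal R\phi=r\phi$, and then $(\mathcal R_N-r)\xi_N\to0$. By Proposition \ref{square}, $\mathcal R_N\le(\N^2+1)^{-1}$. By Corollary \ref{spec}, the essential spectrum of the latter operator lies in $[0,(\tau+1)^{-1}]$. As $\xi_N\to0$ weakly,
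$$r\limsup\|\xi_N\|^2=\limsup\la\xi_N,\mathcal R_N\xi_N\ra\le(\tau+1)^{-1}\limsup\|\xi_N\|^2 .$$
So $\phi_N$ converges in norm to an eigenvector of $M^2_\lambda$ with eigenvalue $E$.

Let $E_j(N)$ and $E_j$ be the $j$-th min-max values of $q_N$ and $q$. Apply the last paragraph to orthonormal eigenvectors for the first $j$ eigenvalues. It shows that any limit point of $E_j(N)$ below $\tau$ is at least $E_j$. On the other hand $\limsup E_j(N)\le E_j$, because $Q$ is a core and $q_N\to q$ on $Q$. Hence $\min(E_j(N),\tau)\to\min(E_j,\tau)$ for each $j$, which is the claimed convergence.
\end{proof}

\begin{rem}
The truncation method of \cite{KMX} restricts $q$ itself to $Q_{\le N}$. By Proposition \ref{core} and the min-max principle, it converges to the same eigenvalues below $4(1+\gamma)^2$.
\end{rem}

\section{Particles for symmetric pairs}\label{pairs}
Let $\g\oplus\p$ be the decomposition of a semisimple Lie algebra under an indecomposable involution, whose fixed point algebra $\g$ is simple. Let $F(\p)$ be the Clifford module on $\p$ with half-integer modes, that is, the basic+vector representation of $\widehat{so(\p)}$. The affine Dirac operator vanishes on it. Consequently $F(\p)$ is a finite sum of modules $L(\lambda)$ of one level $k$, and the Sugawara and fermionic Virasoro operators coincide on it \cite{GNO}. The weights $\lambda$ which occur are listed in \cite{CKMP} and \cite[\S7.1]{KMP}. Equating central charges gives
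$$\frac{k\dim\g}{k+h}=\frac{\dim\p}2 .$$
The mass operator $M^2_\p$ of the gauge theory with quarks in $\p$ is the sum of the $M^2_\lambda$ over the summands of $F(\p)$.

\begin{cor}\label{symm}
Suppose that the symmetric pair is not $(sl_3,so_3)$. Then the bottom of the spectrum of $M^2_\p$ is an isolated eigenvalue of finite multiplicity, and it lies in $[(1+\gamma)^2,6]$.
\end{cor}
\begin{proof}
The condition $k\le3h$ means $\dim\p\le\frac32\dim\g$. The pairs with simple $\g$ are $(\g\oplus\g,\g)$, $(so_{n+1},so_n)$ and $(sl_n,so_n)$ for $n=3$ or $n\ge5$, $(sl_{2n},sp_{2n})$, $(E_6,C_4)$, $(E_6,F_4)$, $(E_7,A_7)$, $(E_8,D_8)$ and $(F_4,B_4)$. All satisfy the condition except $(sl_3,so_3)$. Since $L(0)$ occurs in $F(\p)$, statements 1, 2 and 4 of Theorem \ref{main} apply.
\end{proof}

Take now $\p=\g$, so that $k=h$ and $\gamma=\half$. The space of weight $\half$ in $F(\g)$ is a copy of $\g$. Hence $L(\theta)$ occurs exactly once, and it lies in the odd part. The invariant vectors of weight $\frac32$ form the line $(\wedge^3\g)^\g$. So $o$ is a multiple of the cubic vector which defines the Kac--Todorov supercurrent \cite{KT}. With integer modes, the zero mode of this current is the cubic term of the affine Dirac operator.

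\begin{cor}\label{adjoint}
For every simple $\g$, the mass operator $M^2_\g$ of massless adjoint QCD has the following properties.
\begin{enumerate}
\item Its spectrum below $9$ is discrete.
\item Its spectrum below $4$ consists of one simple eigenvalue, which lies in $[\frac94,3]$. The corresponding unit eigenvector $\phi$ is odd, and $|\la o,\phi\ra|^2\ge\frac34\|o\|^2$.
\item The bottom of its spectrum on the even part is an isolated eigenvalue in $[4,6]$.
\end{enumerate}
\end{cor}
\begin{proof}
On $Q_n\subset L(\theta)$ with $n\ge2$ we have $\Delta(\Delta-1)\ge\frac{15}4$. An eigenvalue $\nu$ of $\N$ there satisfies $\nu^2>\frac{21}4$. Indeed, otherwise \eqref{key} would give $\frac{15}4(3-\half\sqrt{21})\le\frac{21}8$, that is, $\sqrt{21}\ge4.6$. So the second min-max value of $M^2_\theta$ is at least $\frac{21}4$. Everything except the bound on the overlap now follows from Theorem \ref{main}. Put $t=|\la o,\phi\ra|^2/\|o\|^2$. By Proposition \ref{square},
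$$3\ge q(\phi)\ge\|\N\phi\|^2\ge\tfrac94\,t+\tfrac{21}4(1-t),$$
whence $t\ge\frac34$.
\end{proof}

Since $\kappa=2h$, these numbers must be doubled to obtain the table of the Introduction.

\end{document}
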